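# Banach spaces in which every subspace has every spreading model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Banach space in which every infinite-dimensional closed subspace admits every spreading sequence, isometrically, as a spreading model. We also construct a reflexive space with an unconditional basis in which every such subspace admits every 1-suppression unconditional spreading sequence, isometrically, as a spreading model. This answers two problems of Argyros and Motakis. Both results hold for spreading models of any prescribed countable order.

## 1. Introduction

Spaces are real, and *subspace* means closed infinite-dimensional subspace. A sequence $(v_i)$ in a seminormed space is *spreading* if $\|\sum\rho_iv_i\|=\|\sum\rho_iv_{k_i}\|$ for all finitely supported $\rho$ and all $k_1<k_2<\cdots$. A sequence $(x_i)$ generates $(v_i)$ as a *spreading model* if, for all $m$ and $\rho$, $\|\sum_{i\le m}\rho_ix_{k_i}\|\to\|\sum_{i\le m}\rho_iv_i\|$ as $k_1<\dots<k_m$ tend to infinity.

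### Known results

Argyros and Motakis [AM1] constructed a reflexive hereditarily indecomposable (HI) space with the following property. Every subspace contains a weakly null sequence whose subsequences generate, up to 146-equivalence, all normalized 1-suppression unconditional spreading sequences. They asked two questions.

1. Is there a reflexive space *with an unconditional basis* that is hereditarily universal for unconditional spreading models?
2. Is there a space that is hereditarily universal for *both conditional and unconditional* spreading models?

The closest further results that I know are these.

- Odell and Schlumprecht [OS1, OS2] obtained hereditary universality for *finite* unconditional bases and *finite* monotone bases.
- Beanland, Freeman and Motakis [BFM] built reflexive spaces with unconditional bases whose subspaces all admit a prescribed finite set of $\ell_p$ spreading models.
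- Argyros and Motakis [AM3] built a space whose subspaces all admit the $\ell_1$ basis, the $c_0$ basis and the summing basis as spreading models, and no other basic ones.
- Argyros, Motakis and Sarı [AMS] proved that $C(\omega^\omega)$ admits all spreading models. This property does not pass to its subspaces, and they posed Question 2 again.

I know of no earlier answer to either question.

### New results

A family of finite subsets of $\mathbb N$ is *hereditary* if it is closed under taking subsets. It is *spreading* if it is closed under moving the elements of a set to the right. A hereditary family is *compact* if no infinite set has all its finite subsets in the family. A family is *regular* if it has these three properties and contains all singletons. Examples are $\mathcal S_1=\{F:|F|\le\min F\}$ and the Schreier families $\mathcal S_\xi$, $\xi<\omega_1$.

For regular $\mathcal G$, say that $(x_i)$ **$\mathcal G$-generates** $(v_i)$ if
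$$\Big|\,\Big\|\sum_{i\in F}\rho_ix_i\Big\|-\Big\|\sum_{i\in F}\rho_iv_i\Big\|\,\Big|\le 2^{-\min F}\Big\|\sum_{i\in F}\rho_iv_i\Big\|$$
for all nonempty $F\in\mathcal G$ and all scalars $\rho_i$. If $\mathcal G\supset\mathcal S_1$ and $(v_i)$ is spreading, this implies that $(v_i)$ is isometrically the spreading model of $(x_i)$.

**Theorem A.** *For every regular family $\mathcal G$ there are a reflexive space with a 1-suppression unconditional basis and a reflexive HI space, each with the following property. Every subspace contains a normalized weakly null sequence $(z_n)$ such that every normalized 1-suppression unconditional basic sequence is $\mathcal G$-generated by a subsequence of $(z_n)$.*

**Theorem B.** *For every regular family $\mathcal G$ there is an HI space with a shrinking basis such that, in every subspace, every spreading sequence is $\mathcal G$-generated by some sequence.*

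The first space in Theorem A answers Question 1. The second improves the main theorem of [AM1], replacing 146 by 1 and $\mathcal S_1$ by any $\mathcal S_\xi$. Theorem B answers Question 2 isometrically, and it includes spreading sequences that are not basic.

The classes of spreading models obtained are the largest possible, since a spreading model of a weakly null sequence is always 1-suppression unconditional. The dependence on $\mathcal G$ is also necessary. If one space worked for all $\mathcal S_\xi$, a separable subspace would have uncountable Bourgain $\ell_1$-index. It would then contain $\ell_1$, which has no $c_0$ spreading model.

### Method and credit

We use saturation under constraints [OS1, OS2, AM2], the coding of Maurey–Rosenthal and Gowers–Maurey [MR, GM], and special convex combinations [AD]. The scheme of indices, exact vectors and dependent sequences follows [AM1, AM2]. The use of Pełczyński's basis [P] in special functionals comes from [AM1]. Restricting averages by means of a tree comes from [AM3]. Repeating coordinates to reduce errors is in the spirit of [OS2].

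There are three main new ingredients. Averages are subject to a linear constraint on their *shadows*. *Free chains* replace the conditional type II$_+$ functionals of [AM1]. Finally, a transfer theorem (Theorem 7.1) has errors localized enough to be absorbed exactly.

Apart from textbook facts, we use only the theorem of Pełczyński and Semadeni [PS]: if $\Omega$ is countable and compact, then every subspace of $C(\Omega)$ contains $c_0$.

## 2. Preliminaries

Elements of $c_{00}$ serve as both vectors and functionals, with $f(x)=\langle f,x\rangle=\sum f(i)x(i)$. The unit vectors are $e_i$. We write $Ex$ for the restriction of $x$ to $E\subset\mathbb N$, and $P_Nx=[1,N]x$. The smallest interval containing $\operatorname{supp}x$ is $\operatorname{ran}x$. For nonzero vectors, $x<y$ means $\max\operatorname{supp}x<\min\operatorname{supp}y$.

A *block subspace* is the linear span of an infinite block sequence. A sequence in $c_{00}$ *escapes* if the minima of its supports tend to infinity, where $\min\emptyset=\infty$. A bar denotes pointwise closure in $\mathbb R^{\mathbb N}$.

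### Families

For regular $\mathcal F,\mathcal G$, let $\mathcal F[\mathcal G]$ consist of the unions of sets $G_1<\dots<G_d$ in $\mathcal G$ with $\{\min G_r\}_r\in\mathcal F$. This family is regular and contains $\mathcal F\cup\mathcal G$, and the operation is associative. Vectors $y_1<\dots<y_d$ are *$\mathcal F$-admissible* if $\{\min\operatorname{supp}y_k\}_k\in\mathcal F$.

Given a block sequence $(y_k)$ and $0\le\mu\in c_{00}$, put
$$\mu[F]=\sum\{\mu_k:\operatorname{ran}y_k\cap F\ne\emptyset\},\qquad \|\mu\|_{\mathcal F}=\max_{F\in\mathcal F}\mu[F].$$
Call $\mu$ *$\mathcal F$-admissible* if $(y_k)_{k\in\operatorname{supp}\mu}$ is, and a *probability* if $\sum\mu_k=1$.

A regular family $\mathcal F$ is **diffuse** if, for every block sequence, every $m$ and every $\varepsilon>0$, some $\mathcal F$-admissible probability $\mu$ satisfies $\mu[F]\le\varepsilon$ for all $F\in\mathcal F$ with $\min F\le m$. Uniform probabilities show that $\mathcal S=\{F:|F|\le1+\min F\}$ is diffuse.

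**Lemma 2.1.**

(a) *If $\mathcal F$ and $\mathcal G$ are diffuse, so is $\mathcal F[\mathcal G]$.*

(b) *If $\mathcal G$ is diffuse, every block sequence carries $\mathcal S[\mathcal G]$-admissible probabilities with $\|\mu\|_{\mathcal G}$ arbitrarily small.*

(c) *Every compact hereditary family $\mathcal H$ lies in a diffuse family containing $\mathcal S$.*

*Proof.* Choose $1=m_0<m_1<\cdots$ and $\mathcal G$-admissible probabilities $\mu^i$, carried by vectors supported in $D_i=(m_{i-1},m_i]$, such that $\mu^i[G]\le\varepsilon$ whenever $G\in\mathcal G$ and $\min G\le m_{i-1}$. If $\nu$ is an $\mathcal F$-admissible probability for the block sequence $(1_{D_i})$, then $\mu=\sum\nu_i\mu^i$ is $\mathcal F[\mathcal G]$-admissible.

Let $G_1<\dots<G_d$ belong to $\mathcal G$, and put $F=\{\min G_r\}_r$. If $D_i\cap F=\emptyset$, then at most one $G_r$ meets $D_i$, and its minimum is at most $m_{i-1}$. Hence $\mu[\bigcup G_r]\le\nu[F]+\varepsilon$. This gives (a). Taking $\mathcal F=\mathcal S$, $d=1$ and $\nu$ uniform on a large set gives (b).

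For (c), use induction on the rank of $\mathcal H$ as a well-founded tree under end-extension. If $\mathcal H\subset\{\emptyset\}$, take $\mathcal S$. Otherwise each family $\{F>m:\{m\}\cup F\in\mathcal H\}$ lies in a diffuse family $\mathcal G_m$. Put
$$\mathcal K_0=\mathcal S,\qquad \mathcal K_m=\mathcal S[\mathcal K_{m-1}[\mathcal G_m]],\qquad \mathcal F=\{\emptyset\}\cup\{F\neq\emptyset:F\in\mathcal K_{\min F}\}.$$
The $\mathcal K_m$ are increasing and diffuse, so $\mathcal F$ is regular. It contains $\mathcal H\cup\mathcal S$. Its members with minimum at most $m$ belong to $\mathcal K_m$. By (b), some $\mathcal K_{m+1}$-admissible probability carried by vectors beyond $m$ has $\|\mu\|_{\mathcal K_m}\le\varepsilon$. This probability is $\mathcal F$-admissible. ∎

### Trees

A *tree* will be a subset of $\mathbb N$ with a partial order, contained in the usual order, in which the predecessors of each node are totally ordered. A node with $n-1$ predecessors has *level* $n$. A *branch* is a totally ordered set $\beta=\{u_1,u_2,\dots\}$ with $u_n$ of level $n$. All our trees have branches. For $a\in\mathbb R^{\mathbb N}$, write $a^\beta=\sum a_ne_{u_n}$.

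**Lemma 2.2.**

(a) *If $a_m^{\beta_m}\to d$ pointwise and $d\notin c_{00}$, then $(a_m)$ converges pointwise to some $a$, and $d=a^\beta$ for a branch $\beta$.*

(b) *Let $(\phi_i)$ escape and have totally ordered supports. After passing to a subsequence, there is a branch $\beta$ such that every other branch meets only finitely many of the supports.*

*Proof.* (a) Each point of $\operatorname{supp}d$ lies on $\beta_m$ for all large $m$. Thus $\operatorname{supp}d$ is totally ordered and determines a branch $\beta$. The branches $\beta_m$ agree with $\beta$ on initial segments whose lengths tend to infinity.

(b) If no branch meets infinitely many supports, any $\beta$ works. Otherwise, arrange that one branch $\beta$ meets all of them. If $\beta'\ne\beta$, then $\beta\cap\beta'$ is finite, and points of $\beta\setminus\beta'$ are incomparable with points of $\beta'\setminus\beta$. ∎

## 3. The basic space

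We treat two cases together.

- In **case (I)**, $\mathcal E$ is the family of all intervals of $\mathbb N$, including empty and infinite ones.
- In **case (U)**, $\mathcal E$ is the family of all subsets of $\mathbb N$.

From now on, a *restriction* of $x$ is a vector $Ex$ with $E\in\mathcal E$. A *multiplier* is a sequence $\theta\in[0,1]^{\mathbb N}$ whose level sets $\{\theta>t\}$ belong to $\mathcal E$. Integrating over $t$ shows that, for $a\in c_{00}$, the product $\theta a$ is a convex combination of restrictions of $a$.

A **thin pair** $(K,Z)$ consists of two nonempty symmetric subsets of $c_{00}$, closed under restrictions, such that:

- **(P1)** $\|\lambda\|_\infty\le1$ for $\lambda\in K$, and the supports of the members of $K$ lie in a compact hereditary family.
- **(P2)** $Z$ is pointwise bounded, and $|\langle\lambda,a\rangle|\le1$ for $\lambda\in K$ and $a\in Z$.
- **(P3)** Every escaping sequence in $K$ has a subsequence $(\lambda^i)$ such that $\langle\lambda^i,a\rangle$ converges for every $a\in\overline Z$. In case (U), we require the stronger condition $\overline Z\subset c_{00}$.

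In Sections 3–6, fix a thin pair for which $K$ is countable and $\sup_{a\in Z}|a_q|\to0$ as $q\to\infty$. Choose positive integers $Q_1\le Q_2\le\cdots$ such that
$$|a_q|\le4^{-s}\qquad(a\in Z,\ q>Q_s).$$
Choose a diffuse family $\mathcal F\supset\mathcal S$ containing the supports of the members of $K$. Let $\mathcal F_0$ consist of the sets of size at most one, and put $\mathcal F_{n+1}=\mathcal F[\mathcal F_n]$.

Fix a countable subfield of $\mathbb R$ containing all coordinates of members of $K$. Consider all finite sequences, including the empty one, of vectors in $c_{00}$ with coordinates in this field. Let $\sigma$ be an injection from these sequences into $\{4^k:k\ge1\}$ that increases under extension. We may take $\sigma(\emptyset)$ as large as we wish. Extension of sequences makes the range of $\sigma$ a tree. Put
$$D=\{a^\beta:a\in Z,\ \beta\text{ a branch}\},\qquad |\phi|_D=\sup_{d\in D}|\langle\phi,d\rangle|,\qquad L=\{2\cdot4^k:k\ge1\}.$$

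We define sets $A_s$ of *averages*, sets $W_j$ of *functionals of weight $j$*, and a collection of *chains*, for $s,j\ge1$. They are the smallest collections satisfying the following four rules.

**(R1)** Every $\pm e_i$ belongs to every $A_s$.

**(R2)** A nonempty sequence $\alpha_1<\dots<\alpha_d$ in $A_1$ is called *$j$-fast* if it is $\mathcal F_j$-admissible and $\alpha_{r+1}\in A_{1+\max\operatorname{supp}\alpha_r}$ for $r<d$. For every such sequence, $2^{-j}\sum_r\alpha_r\in W_j$.

**(R3)** A sequence $f_1<\dots<f_d$ is *special* if $f_q\in W_{\sigma(f_1,\dots,f_{q-1})}$ for each $q$. A *chain* is a formal sum $g=\sum_{j\in J}\gamma_jh_j$. Here $J$ is a finite nonempty set, called the set of *weights* of $g$, and $h_j\in W_j$, $0<|\gamma_j|\le1$. The $h_j$ must be successive in the order of $j$ and $\mathcal F$-admissible. The sum must be of one of three kinds:

- *single*: $|J|=1$ and $\gamma_j=1$;
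- *free*: $J\subset L$ and all $\gamma_j=1$;
- *special*: it consists of the nonzero terms of $\sum_{q\le d}\lambda_qEf_q$, where $(f_q)_{q\le d}$ is special, $\lambda\in K$ and $E\in\mathcal E$. The $q$-th term has coefficient $\lambda_q$ and weight $\sigma(f_1,\dots,f_{q-1})$.

The representation and the kind are part of the chain. Its **shadow** is $\hat g=\sum_{j\in J}\gamma_je_j$ if it is special, and $\hat g=0$ otherwise.

**(R4)** Let $g_1<\dots<g_d$ be chains with all weights at least $s$. Suppose that each weight of $g_{i+1}$ is at least twice each weight of $g_i$. Then $\sum c_ig_i\in A_s$ whenever the $c_i$ are nonzero rationals with
$$\sum|c_i|\le\frac18,\qquad \max|c_i|\le\frac{2^{-s}}{Q_s},\qquad \Big|\sum c_i\hat g_i\Big|_D\le2^{-s}.$$

Let $X(K,Z)$ be the completion of $c_{00}$ under
$$\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{g\text{ a chain}}|g(x)|\Big\}.$$

The sets $A_s$ decrease with $s$, and all three classes are symmetric. By induction on the construction, they are closed under nonzero restrictions. For (R2) and (R3), this uses that the families are hereditary and spreading and that the $A_s$ decrease. For (R4), weights increase with position, so restricting the average replaces $\sum c_i\hat g_i$ by one of its restrictions. This does not increase $|\cdot|_D$.

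Thus restrictions are contractions on $X(K,Z)$, and $(e_i)$ is a bimonotone basis. Since $\min\operatorname{supp}f_q\ge q$ in a special sequence, every nonzero sum $\sum_{q\le d}\lambda_qEf_q$ as in (R3) is a chain.

We will use the following consequences of the definitions.

- Chains have dual norm at most 1, and averages formed by (R4) have dual norm at most $1/8$.
- A $j$-fast sequence satisfies $\sum_r|\alpha_r(x)|\le2^j\|x\|$, and its subsequences are $j$-fast.
- If all weights of a chain $g$ are at least $s$, then $|g(x)|\le2^{-s}\|x\|_1$.
- For an interval $J$, the part $g^J$ of $g$ with weights in $J$ is a chain or zero.
- For a branch $\{u_1,u_2,\dots\}$, the sequence $(\hat g(u_q))_q$ belongs to $K$. Hence $|\hat g|_D\le1$.

## 4. Four estimates

**Lemma 4.1.** *Let $g_1<g_2<\cdots$ be chains whose least weights tend to infinity. For every $s$, some finite combination $\sum c_ig_i$ with $\sum|c_i|=1/8$ belongs to $A_s$. If $\overline Z\subset c_{00}$, we may take all $c_i\ge0$.*

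*Proof.* Pass to a subsequence satisfying the weight conditions of (R4). Apply Lemma 2.2(b) to the shadows, and then apply (P3) on the resulting branch. By Lemma 2.2(a), we obtain a subsequence for which $(\hat g_i)$ converges pointwise on the compact set $\overline D$.

These continuous functions are bounded by 1. Hence the differences $(\hat g_{2i}-\hat g_{2i+1})/2$ are weakly null in $C(\overline D)$. By Mazur's theorem, they have successive rational convex combinations with $|\cdot|_D\le2^{-s}$. Average $2^sQ_s$ of these combinations and multiply by $1/8$. The resulting coefficients satisfy (R4).

If $\overline Z\subset c_{00}$, then $\overline D\subset c_{00}$. The shadows themselves are then weakly null, so differences are not needed. ∎

**Lemma 4.2.** *If $(y_k)$ is a block sequence in the unit ball, $0\le\mu\in c_{00}$ and $n\ge0$, then*
$$\Big\|\sum\mu_ky_k\Big\|\le2^{1-n}\|\mu\|_1+4\|\mu\|_{\mathcal F_n}.$$
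*Consequently, the basis is shrinking.*

*Proof.* It suffices to show that
$$\sum_k\mu_k|h(y_k)|\le2^{-n}\|\mu\|_1+2\|\mu\|_{\mathcal F_n}\tag{1}$$
whenever $h\in A_1\cup\bigcup_jW_j$ or $h=g/2$ for a chain $g$. This is clear for $n=0$, and for $h=\pm e_i$ it is clear for all $n$.

Assume (1) for $n$. A weighted functional or a half-chain has the form $h=\frac12\sum_t\gamma_th_t$, where $|\gamma_t|\le1$ and $(h_t)$ is an $\mathcal F$-admissible sequence in $A_1\cup\bigcup W_j$. Put $m_t=\min\operatorname{supp}h_t$. The indices $k$ for which $\operatorname{ran}y_k$ contains some $m_t$ contribute at most $\|\mu\|_{\mathcal F}$.

Let $\mu^t$ be the part of $\mu$ carried by vectors inside $(m_t,m_{t+1})$, the last interval being unbounded. Taking a union of maximizing sets inside these intervals gives $\sum_t\|\mu^t\|_{\mathcal F_n}\le\|\mu\|_{\mathcal F_{n+1}}$. The remaining indices therefore contribute at most
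$$\tfrac12\sum_t\big(2^{-n}\|\mu^t\|_1+2\|\mu^t\|_{\mathcal F_n}\big)\le2^{-n-1}\|\mu\|_1+\|\mu\|_{\mathcal F_{n+1}}.$$
This proves (1) for $n+1$ and these $h$. Averages formed by (R4) are absolutely convex combinations of half-chains, so they satisfy it too.

By Lemma 2.1, every normalized block sequence now has convex combinations of arbitrarily small norm. Hence the basis is shrinking. ∎

For $n\ge2$, an **$n$-vector** is a vector $x=2^n\sum\mu_ky_k$, where $(y_k)$ is a block sequence in the unit ball supported beyond $2n$, and $\mu$ is an $\mathcal F_n$-admissible probability with $\|\mu\|_{\mathcal F_{n-1}}\le2^{-3n-3}$. By Lemma 2.1, one can be built on any tail of any block sequence in the unit ball.

**Lemma 4.3.** *Let $x$ be an $n$-vector.*

(a) *$\|x\|\le5$ and $\|x\|_\infty\le2^{-n}$.*

(b) *$|\alpha(x)|\le2^{2-s}+2^{-n}$ for $\alpha\in A_s$.*

(c) *$\sum_r|\alpha_r(x)|\le2^{-n}$ for every $j$-fast sequence in $A_{2n+1}$ with $j<n$.*

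*Proof.* Put $\varepsilon=2^{-3n-3}$, so that $\mu_k\le\varepsilon$ for all $k$. Write $\mu(I)=\sum_{k\in I}\mu_k$. Lemma 4.2 gives
$$\Big\|2^n\sum_{k\in I}\mu_ky_k\Big\|\le4\mu(I)+4\cdot2^n\varepsilon.$$
Part (a) follows, as does (b) for $\alpha=\pm e_i$.

Let $\alpha=\sum c_ig_i$ be formed by (R4). The sets $I_i=\{k:\operatorname{ran}y_k\subset\operatorname{ran}g_i\}$ are disjoint, and $g_i$ acts on at most two other $y_k$. So $|g_i(x)|\le4\mu(I_i)+6\cdot2^n\varepsilon$, and summing gives (b). The same decomposition and the triangle inequality give
$$\Big|\alpha\Big(\sum_{k\in I}\mu_ky_k\Big)\Big|\le2^{-s}\mu(I)+\max_{k\in I}\mu_k\qquad(\alpha\in A_s).\tag{2}$$

For (c), put $m_r=\min\operatorname{supp}\alpha_r$. The $y_k$ whose ranges contain some $m_r$ have total mass at most $\varepsilon$, so they contribute at most $2^{n+j}\varepsilon$. On the vectors inside $(m_r,m_{r+1})$, only $\alpha_r$ acts. Apply (2) to each of these groups. The resulting maxima sum to at most $\|\mu\|_{\mathcal F_j}\le\varepsilon$. The total is at most $2^n(2^j\varepsilon+2^{-2n-1}+\varepsilon)\le2^{-n}$. ∎

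**Lemma 4.4.** *Let $(x_k)$ be a block sequence, $J_1<J_2<\cdots$ finite nonempty intervals, and $g$ a chain with all weights at least $s$.*

(a) *$\{\max\operatorname{supp}x_k:g^{J_k}(x_k)\ne0\}\in\mathcal F$.*

(b) *Let $w=\sum a_kx_k$ be a finite sum. Suppose that*
$$\Big|f\Big(\sum_{k:\,\min J_k>j}a_kx_k\Big)\Big|\le2^{-j}M\qquad(j\ge1,\ f\in W_j),$$
*and that $|h(x_k)|\le\varepsilon_k$ for every chain $h$ whose weights all exceed $\max J_k$. Then*
$$\Big|g(w)-\sum_ka_kg^{J_k}(x_k)\Big|\le2^{1-s}M+\sum_k\varepsilon_k|a_k|.$$

*Proof.* For each $k$ in (a), choose a term of $g^{J_k}$ acting on $x_k$. These terms are successive and $\mathcal F$-admissible, and the one chosen for $k$ starts no later than $\max\operatorname{supp}x_k$. This gives (a).

For (b), split the action on $x_k$ into weights below, inside and above $J_k$. Sum the first parts weight by weight, and the third parts vector by vector. ∎

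## 5. Exact vectors in every block subspace

For $0\ne x\in c_{00}$, put
$$\Gamma_j(x)=\sup\Big\{\sum_r|\alpha_r(x)|:(\alpha_r)\text{ is a }j\text{-fast sequence in }A_{\min\operatorname{supp}x}\Big\}.$$
In this supremum we may assume that the $\alpha_r$ are supported in $\operatorname{ran}x$ and that $\alpha_r(x)\ge0$. Clearly $\|x\|_\infty\le\Gamma_1(x)\le\Gamma_2(x)\le\cdots$. Moreover,
$$|f(x)|\le2^{-j}\big(\|x\|/8+\Gamma_j(x)\big)\qquad(f\in W_j).\tag{3}$$
Indeed, all averages after the first one acting on $x$ belong to $A_{\min\operatorname{supp}x}$. The first one either has norm at most $1/8$, or is some $\pm e_i$ and belongs to that set too.

**Lemma 5.1.** *If $\Gamma_m(y)\le\|y\|/8$, there is a chain $g$ supported in $\operatorname{ran}y$, with all weights greater than $m$, such that $g(y)\ge\|y\|/2$.*

*Proof.* Since $\|y\|_\infty<\|y\|$, some chain supported in $\operatorname{ran}y$ has value at least $3\|y\|/4$ on $y$. By (3), deleting its terms of weight at most $m$ loses at most $\|y\|/4$. ∎

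**Lemma 5.2.** *If $\overline Z\subset c_{00}$, then $X(K,Z)$ is reflexive.*

*Proof.* By Lemma 4.2 and James's theorem, it suffices to show that the basis is boundedly complete. Suppose that a block sequence $(y_k)$ has $\inf\|y_k\|>0$ and bounded partial sums. Let $y$ be its pointwise sum.

We claim that there are $j$ and $\delta>0$ such that, for every $s$, some $j$-fast sequence in $A_s$ supported beyond $s$ has $\sum_r\alpha_r(y)\ge\delta$. This is immediate if $\Gamma_j(y_k)\not\to0$ for some $j$. Otherwise it follows, with $j=1$, from Lemma 5.1 and the positive-coefficient part of Lemma 4.1.

Concatenate $N$ such sequences, taking the first $s\ge N$ and each later $s$ beyond all preceding supports. The result is $(j+1)$-fast. So some partial sum has norm at least $2^{-j-1}N\delta$, which is impossible for large $N$. ∎

**Lemma 5.3.** *Every block subspace $Y$ contains a normalized block sequence $(y_k)$ such that $\inf_k\Gamma_j(y_k)>0$ for some $j$.*

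*Proof.* Suppose not. Then, for every $j$,
$$\sup\{\Gamma_j(y):y\in Y,\ \|y\|=1,\ \min\operatorname{supp}y\ge m\}\longrightarrow0\quad\text{as }m\to\infty.\tag{4}$$
Choose integers $1=l_1<l_2<\cdots$ and a normalized block sequence $(y_k)$ in $Y$ such that:

- $\Gamma_{l_k}(y)\le\|y\|/8$ for all nonzero $y\in Y$ with $\min\operatorname{supp}y\ge\min\operatorname{supp}y_k$;
- $2^{-l_{k+1}}\|y_k\|_1\le2^{-k-2}$.

Let $w=\sum a_ky_k$ be a finite sum. By (3), Lemma 4.4 applies with $J_k=[l_k,l_{k+1})$, $M=\|w\|/4$ and $\varepsilon_k=2^{-k-2}$. For a chain $g$, let $\omega_g(k)$ be $g^{J_k}(y_k)$ rounded toward zero to a multiple of $2^{-k-2}$. Since $|a_k|\le\|w\|$, we get $|g(w)-\langle\omega_g,a\rangle|\le3\|w\|/4$. Also $\|w\|_\infty\le\|w\|/8$. Therefore
$$\tfrac14\|w\|\le\sup_g|\langle\omega_g,a\rangle|\le\tfrac74\|w\|.$$

Let $\Omega$ be the pointwise closure of the set of all $\omega_g$. Each coordinate takes only finitely many values on $\Omega$. By Lemma 4.4(a) and compactness of $\mathcal F$, every member of $\Omega$ is finitely supported. Thus $\Omega$ is countable and compact, and the closed span of $(y_k)$ embeds in $C(\Omega)$. By [PS] and the usual selection principle, $Y$ contains a normalized block sequence $(w_i)$ equivalent to the basis of $c_0$.

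By (4) and Lemma 5.1, for large $i$ there are chains $g_i$ supported in $\operatorname{ran}w_i$, with $g_i(w_i)\ge1/2$ and least weights tending to infinity. Fix a large $i_0$. Lemma 4.1 gives
$$\alpha=\sum_{i>i_0}c_ig_i\in A_{\min\operatorname{supp}w_{i_0}},\qquad \sum|c_i|=1/8.$$
The vector $y=w_{i_0}+\sum_{i>i_0}\operatorname{sgn}(c_i)w_i$ has norm bounded independently of $i_0$. But $\Gamma_1(y)\ge\alpha(y)\ge1/16$, contradicting (4). ∎

The next lemma is the reason for including free chains.

**Lemma 5.4.** *For every block subspace $Y$ there is $\eta\in(0,1]$ with the following property. For every $s$ there are $v\in Y$, supported beyond $s$, and $\alpha\in A_s$, supported in $\operatorname{ran}v$, such that*
$$\|v\|\le1,\qquad \alpha(v)\ge\eta,\qquad |f(v)|\le2^{-j}\quad(j<s,\ f\in W_j).$$

*Proof.* Take a normalized block sequence $(y_k)$ in $Y$ with $\Gamma_{j_0}(y_k)>\delta>0$. Let $x$ be an $n$-vector built on it. The fast sequences witnessing these inequalities concatenate to an $(n+j_0)$-fast sequence. Hence some $f\in W_{n+j_0}$ supported in $\operatorname{ran}x$ has $f(x)\ge\delta_1:=2^{-j_0}\delta$.

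Put $N=2^sQ_s$. Choose successive $n_k$-vectors $x_k$ in $Y$, with such functionals $f_k$, where $(n_k)$ is strictly increasing and
$$n_k+j_0\in L,\qquad 2^{n_1}\ge3N,\qquad 2^{-n_{k+1}}\|x_k\|_1\le1/N.$$
Since $\mathcal F$ is diffuse, there are successive $\mathcal F$-admissible probabilities $\mu^1,\dots,\mu^N$ for $(x_k)$ such that $\mu^i[F]\le1/N$ whenever $F\in\mathcal F$ and $\mu^l[F]>0$ for some $l<i$. Put $a=\sum_i\mu^i$ and $w=\sum a_kx_k$. Then $\|a\|_1=N$ and $\|a\|_{\mathcal F}\le2$.

Let $(\alpha_r)$ be a $j$-fast sequence in $A_{2n_1+1}$, and let $n_k>j$. Apply Lemma 4.3(b) to the first average acting on $x_k$, and Lemma 4.3(c) to the later ones. This gives $\sum_r|\alpha_r(x_k)|\le3\cdot2^{-n_1}\le1/N$. Hence every nonzero tail $\sum_{n_k>j}a_kx_k$ has $\Gamma_j\le1$.

By (3), Lemma 4.4 now applies with $J_k=[n_k,n_{k+1})$, $M=1+\|w\|/8$ and $\varepsilon_k=1/N$. Every chain therefore satisfies
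$$|g(w)|\le5\|a\|_{\mathcal F}+M+1\le12+\|w\|/8.$$
As $\|w\|_\infty\le1$, we obtain $\|w\|<14$ and $M<3$. Since $n_1>s$, we also have $|f(w)|\le3\cdot2^{-j}$ for $j<s$ and $f\in W_j$.

Each $g_i=\sum_{k\in\operatorname{supp}\mu^i}f_k$ is a free chain, so its shadow is zero. Thus $\alpha=(8N)^{-1}\sum_ig_i$ belongs to $A_s$, and $\alpha(w)\ge\delta_1/8$. Take $v=w/14$ and $\eta=\delta_1/112$. ∎

**Proposition 5.5.** *For every block subspace $Y$ there is $C\ge1$ with the following property. For every $n\ge2$ there are an $n$-vector $x\in Y$, supported as far out as we wish, and $f\in W_n$, supported in $\operatorname{ran}x$, such that $f(x)\ge1/C$ and*
$$|g(x)|\le2^{2-n}\quad\text{for every chain }g\text{ with all weights at least }2n.\tag{5}$$
*In case (U), we may also require $f(i)x(i)\ge0$ for all $i$.*

*Proof.* Apply Lemma 5.4 with $s=s_k$ to obtain $v_k$ and $\alpha_k$. Here $s_1>2n$ is as large as we wish, $s_{k+1}>\max\operatorname{supp}v_k$, and $2^{-s_{k+1}}\|v_k\|_1\le4^{-n}$. Build an $n$-vector $x=2^n\sum\mu_kv_k$. Then $f=2^{-n}\sum_{k\in\operatorname{supp}\mu}\alpha_k$ belongs to $W_n$, and $f(x)\ge\eta$. Put $C=1/\eta$.

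Let $J_k=[s_k,s_{k+1})$. For $g$ as in (5),
$$|g(v_k)-g^{J_k}(v_k)|\le\sum_{j\ge2n}2^{-j}+4^{-n}=3\cdot4^{-n}.$$
By Lemma 4.4(a), $|g(x)|\le2^n(3\cdot4^{-n}+\|\mu\|_{\mathcal F})\le2^{2-n}$. In case (U), restrict $f$ to $\{i:f(i)x(i)>0\}$. ∎

## 6. Dependent sequences

Let $Y_0,Y_1$ be block subspaces, possibly equal, and let $C$ work for both in Proposition 5.5. Recursively put $n_q=\sigma(f_1,\dots,f_{q-1})$, apply that proposition in $Y_{q\bmod2}$ with $n=n_q$, and rescale the vector. We obtain a block sequence $(x_q)$ and functionals $f_q\in W_{n_q}$ with
$$\operatorname{ran}f_q\subset\operatorname{ran}x_q,\qquad f_q(x_q)=1.$$
Each $x_q$ is an $n_q$-vector satisfying (5), multiplied by a positive scalar at most $C$. In case (U), $0\le f_q(Ex_q)\le1$ for every $E$. We call $(x_q,f_q)$ a *dependent sequence*, and write $Ta=\sum a_qx_q$.

**Proposition 6.1.** *Let $a\in Z$ satisfy $\|a\|_\infty\le\varepsilon:=(12C)^{-2}$.*

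(a) *$\|Ta\|\le6$.*

(b) *Suppose that a special sequence $(f'_q)_{q\le d}$ first differs from $(f_q)$ at $m\le d$. Then, for $\lambda\in K$ and $E\in\mathcal E$,*
$$\Big|\sum_{q=m}^d\lambda_qf'_q(ETa)\Big|\le2^{3-n_m}+9C\sup_{q\ge m-1}|a_q|.$$

*Proof.* Let $\beta$ be the branch $\{n_1,n_2,\dots\}$, and put $J_q=[n_q,2n_q)$. Let $M$ be the supremum of $\sum_r|\alpha_r(T(Ia))|$ over all $j$, all $j$-fast sequences and all intervals $I\subset\{q:n_q>j\}$. It is finite, being at most $\|Ta\|_1$. The main task is to prove $M\le4$.

By Lemma 4.4 and (5), for every interval $I$ and every chain $g$ with all weights at least $s$,
$$\Big|g(T(Ia))-\sum_{q\in I}a_qg^{J_q}(x_q)\Big|\le2^{1-s}M+4C\sum_{q\in I}2^{-n_q}|a_q|.\tag{6}$$

*Step 1: chains.* For each chain $g$ there is a multiplier $\theta$, identically 1 in case (I), such that
$$g^{J_q}(x_q)=\theta_q\hat g(n_q)\tag{7}$$
for all but at most two *exceptional* indices $q$, each of which has $g^{J_q}\ne0$.

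For a free chain, both sides vanish because $J_q\cap L=\emptyset$. A single chain has a weight in at most one $J_q$. Suppose that $g$ is special, arising from $(f'_q)$ and $E$. Then $g^{J_q}\ne0$ exactly when $n_q$ is a weight of $g$. In that event, injectivity of $\sigma$ shows that $n_q$ is the weight of the $q$-th term, and that $f'_l=f_l$ for $l<q$.

Declare the first and last such $q$ exceptional. For any other such $q$, we have $g^{J_q}(x_q)=\hat g(n_q)f_q(Ex_q)$. The last factor lies in $[0,1]$ in case (U). In case (I) it equals 1, since the interval $E$ meets both an earlier and a later term. This proves (7).

At an exceptional index, the two sides of (7) differ by at most $5C+1\le6C$.

*Step 2: averages.* We claim that, for every interval $I$,
$$|\alpha(T(Ia))|\le2^{-s}(2+M/4)+C\sum_{q\in I}2^{-n_q}|a_q|\qquad(\alpha\in A_s).\tag{8}$$
For $\alpha=\pm e_i$, use Lemma 4.3(a). Otherwise write $\alpha=\sum c_ig_i$ as in (R4). Each $J_q$ contains weights of at most one $g_i$. So the exceptional sets of the $g_i$ are disjoint, and one multiplier $\theta$ works for all of them. The shadow terms contribute
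$$\Big|\Big\langle\sum_ic_i\hat g_i,(\theta Ia)^\beta\Big\rangle\Big|\le2^{-s},$$
because $\theta Ia\in\operatorname{conv}Z$. Split the exceptional indices into those at most $Q_s$ and those greater than $Q_s$. Their total error is at most
$$6C\Big(2^{-s}\varepsilon+\tfrac14\min\{4^{-s},\varepsilon\}\Big)\le12C\,2^{-s}\sqrt\varepsilon=2^{-s}.$$
Adding the errors from (6), with $\sum|c_i|\le1/8$, proves (8).

*Step 3: fast sequences.* Take $j$, $(\alpha_r)$ and $I$ as in the definition of $M$. Put $m_0=0$, $m_r=\max\operatorname{supp}\alpha_r$, and
$$I_r=\{q\in I:m_{r-1}<\min\operatorname{supp}x_q\le m_r\}.$$
For $q\in I_r$, the averages before $\alpha_r$ vanish on $x_q$. Those after $\alpha_r$ lie in $A_{2n_q+1}$, so their total action on $x_q$ is at most $C2^{-n_q}$ by Lemma 4.3(c). If $q\in I$ lies in no $I_r$, all the averages vanish on $x_q$.

Since $\alpha_r\in A_r$, applying (8) to $\alpha_r$ and $I_r$ gives
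$$\sum_r|\alpha_r(T(Ia))|\le2+M/4+2C\varepsilon\le3+M/4.$$
Hence $M\le4$.

*Step 4: conclusion.* By (6), (7) and $|\hat g|_D\le1$, every chain satisfies $|g(Ta)|\le4+4C\varepsilon+1+12C\varepsilon\le6$. Also $\|Ta\|_\infty\le1$. This proves (a).

In (b), the functional $g=\sum_{q=m}^d\lambda_qEf'_q$ is zero or a chain with all weights at least $n_m$. Injectivity of $\sigma$ gives $g^{J_q}=0$ for $q\ne m$. For $m>1$, this functional is supported after $f_{m-1}$, so it vanishes on $x_q$ for $q<m-1$. Apply (6) with $I=\{q:q\ge m-1\}$, and use $\|x_m\|\le5C$. ∎

## 7. The transfer theorem

For $\Lambda\subset c_{00}$, write $\|b\|_\Lambda=\sup_{\lambda\in\Lambda}|\langle\lambda,b\rangle|$.

**Theorem 7.1.** *Let $(\Lambda,B)$ be any thin pair. Let $p$ be a seminorm on $c_{00}$ with $p\le R\|\cdot\|_\Lambda$ for some $R\ge1$. In case (U), assume that restrictions do not increase $p$. Put*
$$p^+(b)=\sup_{N\ge1}\big(p(P_Nb)+8^{-N}\big).$$
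*Then there is a Banach space $X$ with a shrinking basis such that:*

1. *In case (I), $X$ is HI. In case (U), the basis is 1-suppression unconditional. If $\overline B\subset c_{00}$, then $X$ is reflexive.*
2. *Every subspace of $X$ contains a weakly null sequence $(z_n)_{n\ge\nu}$, for some $\nu\geq 1$, such that every nonzero $b\in B$ supported in $[\nu,\infty)$ satisfies*
$$p(b)\le\Big\|\sum b_nz_n\Big\|_X\le\begin{cases}p^+(b)&\text{in case (I)},\\ p^+(b)+8^{-\min\operatorname{supp}b}&\text{in case (U)}.\end{cases}$$

*Proof.* Replace $\Lambda$ by a countable symmetric subset that is closed under restrictions and defines the same seminorm.

*Step 1: the pair $(K,Z)$.* Partition $\mathbb N$ into intervals $I'_1<I_1<I'_2<I_2<\cdots$ such that $|I'_n|=n^2$, the lengths $|I_n|$ increase, and $\sup_{b\in B}|b_n|\le16^{-n}|I_n|$. Put
$$\tilde\lambda=\sum_n\lambda_n1_{I_n},\qquad \check b=\sum_n\frac{b_n}{|I_n|}1_{I_n}.$$
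Let $K$ consist of the restrictions of the $\tilde\lambda$, $\lambda\in\Lambda$. Let $Z$ consist of the restrictions of the $\check b$, $b\in B$. In case (I), also put into $K$ the restrictions of $\pm1_{I'_n}$, and put into $Z$ the restrictions of $\pm n^{-1}\sum_{q\in I'_n}(-1)^qe_q$.

Clearly $K$ is countable, (P1) holds, and $\sup_{a\in Z}|a_q|\to0$. For $E\in\mathcal E$,
$$\langle E\tilde\lambda,\check b\rangle=\langle\theta\lambda,b\rangle,\qquad\text{where }\theta_n=|E\cap I_n|/|I_n|.\tag{9}$$
This $\theta$ is a multiplier, so (P2) follows. For the added vectors, (P2) is immediate.

By compactness of $\mathcal E$ and $\overline B$, every infinitely supported member of $\overline Z$ has the form $E\check b$ with $b\in\overline B$. In particular, $\overline B\subset c_{00}$ implies $\overline Z\subset c_{00}$.

It remains to check (P3) in case (I). An infinite interval is cofinite, so it suffices to obtain convergence on the vectors $\check b$, $b\in\overline B$. The added members of $K$ vanish on these vectors. In (9), $\theta\lambda$ is a combination of three restrictions of $\lambda$, supported in $\operatorname{supp}(\theta\lambda)$, with coefficients in $[0,1]$. Given an escaping sequence in $K$, pass to a subsequence on which these coefficients converge. Then apply (P3) for $(\Lambda,B)$ three times.

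*Step 2: the norm.* Construct $X(K,Z)$, with norm $\|\cdot\|$. Choose $\sigma(\emptyset)$ so large that, along every branch $(n_m)$,
$$R\,2^{3-n_m}\le\tfrac12\,8^{-m}.\tag{10}$$
This is possible because $n_m\ge4^{m-1}\sigma(\emptyset)$.

For a special sequence $\mathbf f'=(f'_q)_{q\le d}$, define
$$S_{\mathbf f'}x=\Big(\sum_{q\in I_n,\ q\le d}f'_q(x)\Big)_n\in c_{00}.$$
The definition of special chains gives $\|S_{\mathbf f'}x\|_\Lambda\le\|x\|$. Let $X$ be $X(K,Z)$ with the norm
$$\|x\|_X=\max\Big\{\|x\|/56,\ \sup_{\mathbf f',E}p(S_{\mathbf f'}Ex)\Big\}.\tag{11}$$
In this supremum, $E=\mathbb N$ in case (I), while $E$ is arbitrary in case (U). We have $\|x\|/56\le\|x\|_X\le R\|x\|$. The assertions about the basis and reflexivity follow from (11) and Lemmas 4.2 and 5.2.

In case (I), take a dependent sequence for two block subspaces $Y_0,Y_1$. Let $y_0\in Y_0$ and $y_1\in Y_1$ be the sums of the $x_q$ over even and odd $q\in I'_n$, respectively. For large $n$, Proposition 6.1 gives $\|y_0-y_1\|\le6n$. The chain $\sum_{q\in I'_n}f_q$ gives $\|y_0+y_1\|\ge n^2$. Hence $X$ is HI.

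*Step 3: placing the vectors in a given subspace $Y$.* An ordinary perturbation would leave a fixed error, so we correct it on the relevant functionals. All norms in this step are $\|\cdot\|$.

Put $\delta_k=16^{-k}/|I_k|$. Choose unit vectors $y'_k\in Y$, with $m_k=\min\operatorname{supp}y'_k$ strictly increasing, such that
$$\sum_{l<k}\|[m_k,\infty)y'_l\|\le\delta_k.$$
Put $y_k=[m_k,m_{k+1})y'_k$, so that $\|y_k\|\ge1/2$. The formula $\Delta y_k=y'_k-y_k$ defines an operator on the closed span of $(y_k)$ satisfying
$$\|[m_k,\infty)\Delta y\|\le2\|y\|\sum_{l\ge k}\delta_l\le3\delta_k\|y\|.$$
Also, $(\mathrm{Id}+\Delta)y\in Y$, and $\Delta y$ starts no earlier than $y$.

Take a dependent sequence $(x_q,f_q)$ in the span of $(y_k)$, with constant $C$. Put
$$w_n=\frac1{|I_n|}\sum_{q\in I_n}x_q,\qquad w_n^*=\sum_{q\in I_n}f_q,\qquad G_n=[\min\operatorname{supp}w_n,\infty),\qquad G_0=\mathbb N.$$
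The system $(w_n,w_n^*)$ is biorthogonal, and $\|w_n\|\le5C$. Since $G_n\subset[m_n,\infty)$, we have $|w_n^*(\Delta y)|\le3\cdot16^{-n}\|y\|$.

Let $V_l$ be the closed span of $(w_n)_{n\ge l}$. The operator $\Theta y=\sum_nw_n^*(\Delta y)w_n$ maps each $V_l$ into itself, and
$$\|G_n\Delta y\|+\|G_n\Theta y\|\le19C\,16^{-\max(n,l)}\|y\|\qquad(y\in V_l,\ n\ge0).$$
Choose $\nu$ with $2^\nu\ge4000RC$. Then $\|\Theta|_{V_\nu}\|\le1/2$, and we may define
$$U=(\mathrm{Id}+\Delta)(\mathrm{Id}+\Theta)^{-1}:V_\nu\to Y,\qquad z_n=Uw_n.$$
Let $w\in V_l$ with $l\ge\nu$. The error $r=Uw-w=(\Delta-\Theta)(\mathrm{Id}+\Theta)^{-1}w$ satisfies
$$w_n^*(r)=0\quad(n\ge1),\qquad \|G_nr\|\le38C\,16^{-\max(n,l)}\|w\|\quad(n\ge0).\tag{12}$$
In particular, $\|z_n-w_n\|\to0$. Since the basis is shrinking, $(z_n)$ is weakly null.

*Step 4: the estimates.* Let $b\in B$ be nonzero, with $l=\min\operatorname{supp}b\ge\nu$. Put $w=T\check b=\sum b_nw_n$, so that $\sum b_nz_n=w+r$. Since $\|\check b\|_\infty\le16^{-\nu}$, Proposition 6.1 applies. Together with (12), it gives
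$$\|w\|\le6,\qquad \|r\|_X\le R\|r\|\le8^{-l},\qquad \|w+r\|\le7.$$
Thus, for both $w$ and $w+r$, the first term in (11) is at most $1/8\le p^+(b)$.

Let $\mathbf f$ be an initial segment of $(f_q)$ ending at $\max I_n$, with $n$ large. By (12), $S_{\mathbf f}(w+r)=b$. This proves the lower estimate.

For the upper estimate, take $\mathbf f'=(f'_q)_{q\le d}$ and $E$ as in (11). Let $m$ be the first index where $f'_m\ne f_m$, or $m=d+1$ if there is none. Choose $N$ with $m\in I'_N\cup I_N$, so that $m\ge N$. Put $\tau=16^{-\max(N-1,\nu)}$. The choice of $\nu$ gives
$$237RC\tau\le237RC\,2^{-\nu}8^{1-N}\le\tfrac12\,8^{-N}.\tag{13}$$

Consider the contribution of the indices $q<m$ to $S_{\mathbf f'}Ew$. In case (I), it is a convex combination of $P_{N-1}b$ and $P_Nb$. In case (U), it is a multiplier times $P_Nb$. Proposition 6.1(b) bounds the $\Lambda$-seminorm of the remaining contribution. Using (10), we get
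$$p(S_{\mathbf f'}Ew)\le\max\{p(P_{N-1}b),p(P_Nb)\}+\tfrac12\,8^{-N}+9RC\tau.\tag{14}$$
By (13), $\|w\|_X\le p^+(b)$. Since $\|r\|_X\le8^{-l}$, this settles case (U).

In case (I), the first $N-1$ coordinates of $S_{\mathbf f'}r$ vanish by (12). Therefore $S_{\mathbf f'}r=S_{\mathbf f'}(Hr)$, where $H=(\max\operatorname{supp}w^*_{N-1},\infty)$, or $H=\mathbb N$ if $N=1$. Since $H\subset G_{N-1}$, (12) gives $p(S_{\mathbf f'}r)\le228RC\tau$. Adding this to (14) and using (13) yields $p(S_{\mathbf f'}(w+r))\le p^+(b)$. ∎

## 8. Proof of Theorem A

Let $(\varphi_n)$ be dense in the unit sphere of $C[0,1]$. Define the universal norm
$$\|b\|_u=\sup_{E\subset\mathbb N}\Big\|\sum_{n\in E}b_n\varphi_n\Big\|.$$
Let $B$ and $\Lambda$ consist of the vectors with support in $\mathcal G$ that lie in the unit ball and the dual unit ball of this norm, respectively. Compactness of $\mathcal G$ gives $\overline B\subset c_{00}$. Hence $(\Lambda,B)$ is a thin pair in both cases (I) and (U).

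Put $p=\|\cdot\|_\Lambda$. Then $p\le\|\cdot\|_u$, with equality on vectors whose support belongs to $\mathcal G$. Theorem 7.1 gives a reflexive HI space and a reflexive space with a 1-suppression unconditional basis. In every subspace of either, it gives a weakly null sequence $(z_n)_{n\ge\nu}$ such that
$$\|b\|_u\le\Big\|\sum b_nz_n\Big\|_X\le(1+2\cdot8^{-l})\|b\|_u\tag{15}$$
whenever $\operatorname{supp}b\in\mathcal G$ and $l=\min\operatorname{supp}b\ge\nu$.

Let $(v_i)$ be a normalized 1-suppression unconditional basic sequence, embedded isometrically in $C[0,1]$. Choose increasing indices $k_i\ge\nu+i$ with $\|\varphi_{k_i}-v_i\|\le2^{-i-3}$. Suppose that $F\in\mathcal G$, $m=\min F$ and $\|\sum_{i\in F}\rho_iv_i\|=1$. Then $|\rho_i|\le1$. The vector $b=\sum_{i\in F}\rho_ie_{k_i}$ has support in $\mathcal G$, and $|\|b\|_u-1|\le2^{-m-2}$.

By (15), passing from $\|b\|_u$ to $\|\sum_{i\in F}\rho_iz_{k_i}\|_X$ changes the value by at most $3\cdot8^{-m-1}$. Again by (15), normalizing the $z_n$ changes it by at most another $3\cdot8^{-m-1}$. The total error is at most $2^{-m}$. Thus $(z_n/\|z_n\|_X)$ is the required sequence. ∎

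## 9. Proof of Theorem B

We work in case (I). If a spreading sequence has $\|v_1-v_2\|=0$, then $\|\sum\rho_iv_i\|=|\sum\rho_i|\,\|v_1\|$, and a constant sequence $\mathcal G$-generates it. By scaling, it therefore suffices to treat spreading sequences with $\|v_1\|=1$ and $\|v_1-v_2\|>0$.

Write $\|\rho\|_v=\|\sum\rho_iv_i\|$. Spreading out $\rho$, moving one coordinate and subtracting gives
$$|\rho_i|\,\|v_1-v_2\|\le2\|\rho\|_v.\tag{16}$$

### 9.1. Norming functionals with few jumps

Call a finite or infinite scalar sequence $\psi$ *dominated* if $|\langle\psi,\rho\rangle|\le\|\rho\|_v$ for all finitely supported $\rho$ on the same index set. Its entries then lie in $[-1,1]$. Since $(v_i)$ is spreading, its subsequences are dominated too.

For a finite set $F$, an *$F$-pattern* is a pair of sequences $(\ell_k),(c_k)$ such that:

- $(\ell_1,\dots,\ell_k,c_k,c_k,\dots)$ is dominated for every $k\ge1$;
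- $\ell_k=c_k=c_{k-1}$ whenever $k\ge2$ and $k\notin F$.

**Lemma 9.1.** *If $\operatorname{supp}\rho=F$, some $F$-pattern satisfies $\sum\rho_i\ell_i=\|\rho\|_v$.*

*Proof.* Write $F=\{i_1<\dots<i_m\}$. Spread out $\rho$ with long gaps before, between and after its nonzero entries, and take a norming functional. By the pigeonhole principle, each sufficiently long gap contains $t$ values of the functional within $1/t$ of each other.

Let $t\to\infty$ and use compactness. We obtain numbers $\ell'_1,\dots,\ell'_m,c'_0,\dots,c'_m$ with $\sum_r\rho_{i_r}\ell'_r=\|\rho\|_v$ such that
$$(c'_0,\dots,c'_0,\ell'_1,c'_1,\dots,c'_1,\ \dots,\ \ell'_m,c'_m,\dots,c'_m)$$
is dominated for any finite numbers of repetitions. Put $c_k=c'_{|F\cap[1,k]|}$ and $\ell_{i_r}=\ell'_r$, and put $\ell_k=c_k$ for $k\notin F$. ∎

### 9.2. Coordinates for one spreading sequence

Put $\chi=1$ if some nonzero constant infinite sequence is dominated, and $\chi=0$ otherwise. When $\chi=0$, every pattern has all $c_k=0$. Define $b(\rho)\in c_{00}$ by
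$$b_{2k-1}(\rho)=\chi\sum_{i\ge k}\rho_i,\qquad b_{2k}(\rho)=\rho_k.$$
By (16) and the definition of $\chi$, every sufficiently large positive integer $\kappa$ satisfies
$$|b_n(\rho)|\le\kappa n\|\rho\|_v\quad\text{for all }n\text{ and }\rho.\tag{17}$$
A *parameter* is a pair $\pi=(\|\cdot\|_v,\kappa)$ satisfying (17).

Fix a parameter and put $t_k=1-4^{-k}/\kappa$. These factors will leave room for the errors in Theorem 7.1. To each $F$-pattern with $F\in\mathcal G$, associate the sequence $\lambda$ given by
$$\lambda_{2k-1}=t_kc_k-t_{k-1}c_{k-1},\qquad \lambda_{2k}=\ell_k-t_kc_k,\qquad\text{where }c_0=0.$$
Put $H_F=\{1,2\}\cup\{2k-1,2k:k\in F\}$. Then
$$\|\lambda\|_\infty\le2,\qquad |\lambda_n|\le4\cdot2^{-n}/\kappa\quad(n\notin H_F).\tag{18}$$
Define the seminorm $p_\pi(b)=\sup_{\lambda,N}|\langle\lambda,P_Nb\rangle|$, where $\lambda$ ranges over these sequences.

For $k=\lceil N/2\rceil$, telescoping gives
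$$\langle\lambda,P_Nb(\rho)\rangle=\sum_{2i\le N}\rho_i\ell_i+t_kc_k\sum_{2i>N}\rho_i.\tag{19}$$
By Lemma 9.1,
$$p_\pi(b(\rho))\ge\|\rho\|_v\quad\text{if }\operatorname{supp}\rho\in\mathcal G.\tag{20}$$

Now let $0<\|\rho\|_v\le1$ and $m=\min\operatorname{supp}\rho$. If $k<m$, the first sum in (19) vanishes, and the absolute value of (19) is at most $t_k$. For any $k$, replacing $t_k$ by 1 gives the action of a dominated sequence on $\rho$. By (17), this replacement changes the value by at most $(2k+1)4^{-k}$.

Put $\varepsilon_m=(2m+2)4^{-m}\le1$. In both cases $k<m$ and $k\ge m$, the absolute value of (19) is at most $1+\varepsilon_m-4^{-N}/\kappa$. This bound increases with $N$, so
$$p_\pi(P_Nb(\rho))+4^{-N}/\kappa\le1+\varepsilon_m\qquad(N\ge1).\tag{21}$$

### 9.3. All spreading sequences on one tree

Choose successively finer countable partitions of the set of parameters with the following property. If $\pi,\pi'$ lie in one class of the $N$-th partition, then they have the same $\kappa$, and
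$$|p_\pi(b)-p_{\pi'}(b)|\le4^{-N}/(2\kappa)\tag{22}$$
for all $b$ supported in $[1,N]$ with $|b_n|\le\kappa n$. Such partitions exist because the continuous functions on this compact box form a separable space.

The classes, labelled by their levels, form a countable tree. Number its nodes by distinct integers that increase along branches, giving each first-level node a number greater than its $\kappa$. A parameter $\pi$ determines a branch $(u_n^\pi)$, with $u_n^\pi\ge\kappa+n$. Write $b^\pi=\sum b_ne_{u_n^\pi}$, and define
$$p(d)=\sup_\pi p_\pi\big((d(u_n^\pi))_n\big)\qquad(d\in c_{00}).$$
This seminorm is finite by (18).

Read along the branch of another parameter, $(P_Nb(\rho))^\pi$ is either zero or $P_{N'}b(\rho)$, where $N'\le N$ and the two branches agree through level $N'$. Hence (17), (21) and (22) give
$$p\big((P_Nb(\rho))^\pi\big)+4^{-N}/(2\kappa)\le1+\varepsilon_m\le2\tag{23}$$
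for $\rho$ and $m$ as above. Since $8^{-u_N^\pi}\le8^{-\kappa-N}\le4^{-N}/(2\kappa)$, we conclude that
$$p^+\big(b(\rho)^\pi\big)\le1+\varepsilon_m.\tag{24}$$

Let $B$ consist of the interval restrictions of all $b(\rho)^\pi$ with $\|\rho\|_v\le1$ and $\operatorname{supp}\rho\in\mathcal G$. A node determines both its level and $\kappa$, so $B$ is pointwise bounded by (17). By (23), $p\le4$ on $B$.

Let $\Lambda$ consist of all $\phi\in c_{00}$ such that:

- $\|\phi\|_\infty\le1$, and $|\langle\phi,d\rangle|\le1$ for all $d\in B$;
- $\operatorname{supp}\phi$ is a totally ordered subset of the tree whose levels lie in $H_F$ for some $F\in\mathcal G$.

**Lemma 9.2.** *The pair $(\Lambda,B)$ is thin, and $p\le20\|\cdot\|_\Lambda$.*

*Proof.* Both sets are symmetric and closed under interval restrictions. Property (P2) holds by construction, and (P1) follows from compactness of $\mathcal G$.

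For (P3), let $d\in\overline B\setminus c_{00}$. By Lemma 2.2(a), $d=a^\beta$, where $a$ is a pointwise limit of vectors $E_mb(\rho^m)$, possibly with different parameters. Passing to a subsequence, we may assume that the $E_m$ converge to a cofinite interval and that the supports of the $\rho^m$ converge to a finite set. It follows that $a_{2k}=0$ and $a_{2k-1}=a_{2k+1}$ for all large $k$. So, apart from finitely many coordinates, $d$ is a nonzero multiple of the indicator $o_\beta$ of the odd-level nodes of $\beta$.

Given an escaping sequence $(\phi_i)$ in $\Lambda$, take a subsequence and a branch $\beta$ as in Lemma 2.2(b). Then $\langle\phi_i,d\rangle\to0$ for all $d\in\overline B$, except possibly infinitely supported $d$ lying on $\beta$. If such a $d$ exists, then $(\langle\phi_i,o_\beta\rangle)$ is bounded. A subsequence on which it converges proves (P3).

For the last assertion, $p$ is the supremum of the absolute values of the functionals $\phi=(P_N\lambda)^\pi$. Suppose that $\lambda$ comes from an $F$-pattern, and write $\phi=\phi'+\phi''$, where $\phi'$ is the part on levels in $H_F$. By (17), $e_{u_n^\pi}/(\kappa n)\in\Lambda$. So (18) gives
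$$|\langle\phi'',d\rangle|\le\sum_n4n2^{-n}\|d\|_\Lambda=8\|d\|_\Lambda\qquad(d\in c_{00}).$$
Consequently $|\langle\phi',d\rangle|\le4+8$ for $d\in B$, and $\phi'/12\in\Lambda$. Thus $p\le20\|\cdot\|_\Lambda$. ∎

### 9.4. Conclusion

Theorem 7.1 gives an HI space $X$ with a shrinking basis. Let $Y$ be a subspace, and let $(z_n)_{n\ge\nu}$ be the sequence that the theorem provides in $Y$.

Given $(v_i)$, choose a parameter $\pi$ for it with $\kappa\ge\nu$. Put
$$x_i=\sum_nb_n(e_i)\,z_{u_n^\pi}\in Y.$$
By Theorem 7.1, (20) and (24), every nonzero $\rho$ with support in $\mathcal G$ satisfies
$$\|\rho\|_v\le\Big\|\sum\rho_ix_i\Big\|_X\le(1+\varepsilon_{\min\operatorname{supp}\rho})\|\rho\|_v.$$
Both $\mathcal G$ and $(v_i)$ are spreading, and $\varepsilon_{m+2}\le2^{-m}$. Therefore $(x_{i+2})_i$ $\mathcal G$-generates $(v_i)$. ∎
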